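\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}^{\#}}

\begin{document}

\title{Dihedral companions of the Kasami bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

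\begin{abstract}
Fix coprime integers $n$ and $k$ with $k$ odd, and put $q=2^k$. We prove that
\[
  B_k(x,y)=\sum_{i=0}^{k-1}x^{2^i(q+1)-q}\,y^{q+1-2^{i+1}}
\]
is a vectorial bent function from $\F_{2^n}^2$ to $\F_{2^n}$. A twisted form of
$B_k$ gives functions of one variable with flat Fourier spectrum on every
binary field, and Boolean bent functions in even dimension. Welch's conjecture
and Glynn's first family of hyperovals are special cases. For $k\ge3$ and
$n\ge9k$ the new bent functions have degree $k+1$, lie outside the completed
Maiorana--McFarland class, and are inequivalent to the Kasami bent functions.
We write each Walsh coefficient as an average of quadratic Gauss sums over a
dihedral group and compute its exact $2$-adic valuation. Parseval's identity
then determines its absolute value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bent functions and the Kasami monomials}

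A Boolean function $f$ on an $\F_2$-space of dimension $N$ is \emph{bent} if
$\sum_v(-1)^{f(v)+\lambda(v)}=\pm2^{N/2}$ for every linear form $\lambda$. Its
support is then a Hadamard difference set. A map into $\F_2^m$ is
\emph{vectorial bent} if all its nonzero components are bent, which requires
$m\le N/2$ \cite{Nyberg}.

Two functions are \emph{equivalent} if they differ by an affine change of
variables and the addition of an affine function. Put $D_af(v)=f(v+a)+f(v)$. The
\emph{linearity index} of $f$ is the largest dimension of a subspace $U$ with
$D_aD_bf=0$ for all $a,b\in U$. A bent function belongs to the completed
Maiorana--McFarland class $\MM$ exactly when its index is $N/2$. The survey
\cite{Survey} describes the known ways of leaving this class. Most of them use
spreads or hyperovals, or modify and combine bent functions already at hand.

The Kasami exponents $d_k=4^k-2^k+1$ are a source of a different kind. Dillon
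and Dobbertin \cite{DD} proved that $\Tr(\lambda x^{d_k})$ is bent on $\F_{2^n}$
if $n$ is even, $\gcd(3k,n)=1$ and $\lambda$ is not a cube. Here one formula of
fixed degree works in infinitely many dimensions. The same exponents give almost
bent functions, cyclic difference sets and, by the recent theorem of Nagy,
McNeil and Vajda \cite{NMV}, cyclic-additive difference sets.

\subsection{The question}

Are the Kasami monomials an isolated phenomenon? They are also not the only
exceptional exponents that call for an explanation. Welch's exponent
\cite{CCD,HX} and Glynn's hyperovals \cite{Glynn} were each established by an
argument of its own.

The substitution $x=u^{q+1}$, with $q=2^k$, turns $x^{d_k}$ into $u^{q^3+1}$. The
Kasami monomial thus expresses one quadratic invariant of a cyclic group of
order $q+1$ through another. We carry out the same construction for the dihedral
group of order $2(q+1)$ acting on a plane.

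\subsection{The results}

Let $K=\F_{2^n}$, with absolute trace $\Tr$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k$ be odd with $\gcd(k,n)=1$, and let $q=2^k$. Then
\[
  B_k(x,y)=\sum_{i=0}^{k-1}x^{2^i(q+1)-q}\,y^{q+1-2^{i+1}}
\]
is a vectorial bent function $K^2\to K$. That is, $\Tr(cB_k(x,y))$ is bent for
every $c\in K^\times$.
\end{theorem}

The first two cases are $B_1=xy$ and $B_3=xy^7+x^{10}y^5+x^{28}y$.

For the version in one variable put
$\sigma(u)=\sum_{0\le l<l'<n}u^{2^l+2^{l'}}\in\F_2$. For $j\ge1$ let
$t=2^{2j+1}-2^{j+1}+1$ and
\[
  \fq_j(u)=\sigma(u)+\sum_{s=1}^{j}\Tr\bigl(u^{1+2^s}\bigr),\qquad
  g_j(x)=\fq_j(x^t),\qquad h_j(x)=g_j(x)+\Tr(x^t).
\]
With $\ii=\sqrt{-1}$, and traces read as the integers $0$ and $1$, put
\[
  T(a)=\sum_{x\in K}\ii^{\Tr(x^t)}(-1)^{g_j(x)+\Tr(ax)}\qquad(a\in K).
\]

\begin{theorem}[One variable]\label{thm:one}
If $\gcd(2j+1,n)=1$, then $|T(a)|=2^{n/2}$ for all $a\in K$. For even $n$ both
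$g_j$ and $h_j$ are therefore bent. For odd $n$ their Walsh transforms take
values in $\{0,\pm2^{(n+1)/2}\}$ and have complementary supports.
\end{theorem}

For instance, $\Tr(x^{15})+\sigma(x^5)$ is bent whenever $n$ is even and prime to
$3$. For odd $n$, the case $2j\equiv1\pmod n$ gives Welch's conjecture and the
case $4j\equiv-1\pmod n$ gives Glynn's first hyperovals
(Section~\ref{sec:special}).

\begin{theorem}[Inequivalence]\label{thm:new}
Let $k=2j+1\ge3$ be prime to $n$.
\begin{enumerate}
\item If $n\ge4k$, every function $\Tr(cB_k)$ with $c\ne0$ has degree $k+1$ and
  linearity index at most $2$.
\item If $n\ge9k$ is even, $g_j$ has degree $k+1$ and linearity index $1$.
\end{enumerate}
None of these bent functions lies in $\MM$. None is equivalent to a function
$\Tr(\lambda x^{d_l})$ with $l$ prime to the number of variables.
\end{theorem}

\subsection{Outline of the proof}

Put $Q=2^n$, and let $W$ be a Walsh coefficient of $\Tr(cB_k)$. The main task is
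to show that $W/Q$ is odd.

\emph{Step 1 (Section~\ref{sec:quotient}): averaging.} The plane with
coordinates $x,y$ is a dihedral quotient, and $x$, $y$ and $B_k$ all become
quadratic upstairs. This makes $W$ a weighted mean of three Gauss sums.

\emph{Step 2 (Sections~\ref{sec:linear}--\ref{sec:sums}): parity.} One
linearised polynomial controls all three sums. Frobenius acts on its roots with
a characteristic polynomial $X^4+\alpha X^3+\beta X^2+\alpha X+1$ over $\F_2$.
We express $W/Q$ through three integers, of parities $\beta$, $1+\alpha+\beta$
and $\alpha$. Their sum is odd.

\emph{Step 3 (Section~\ref{sec:twist}): twisting.} After an inseparable
substitution, $B_k$ is symmetric up to terms of trace zero. The corresponding
twisted form is $h_j$. The trace formula carries the parity statement over to
$h_j$, and gives $|T(a)|^2\ge Q$.

\emph{Step 4 (Section~\ref{sec:assembly}): equality.} Both lower bounds agree
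with the mean values given by Parseval's identity.

Section~\ref{sec:special} treats the two classical cases, and
Section~\ref{sec:inequivalence} proves Theorem~\ref{thm:new}.

\subsection{Relation to earlier work}

Averaging quadratic forms over the twists of a cyclic cover is the method of
Dillon and Dobbertin \cite{DD}. Deducing bentness from an exact $2$-adic
valuation is standard; see Langevin and Leander \cite{LL}. The proof in
\cite{NMV} likewise ends by comparing a pointwise bound with an exact mean. In
terms of Dickson polynomials, $B_k=x\,D_{q-1}(y,x^{q+1})$.

The sums $T(a)$ were introduced by Katz \cite{Katz} in connection with the Suzuki
groups, and were studied by Alp\"oge, Katz, Navarro, O'Brien and Tiep
\cite{AKNOT}. For $j=1$ these authors determine the monodromy by a large
computation, which reduces that case of Theorem~\ref{thm:one} to the character
table of $\operatorname{Aut}(\mathrm{Sz}(8))$. We use none of this. To our
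knowledge Theorem~\ref{thm:main}, the general case of Theorem~\ref{thm:one}, and
the connection with Welch's and Glynn's exponents are new. The two corollaries in
Section~\ref{sec:special} are known theorems, and only their common derivation is
ours.

\section{Notation and preliminary results}\label{sec:prelim}

We write $\Kb$ for an algebraic closure of $K$, and $K_r$ for the extension of
degree $r$. On any finite subfield of $\Kb$ we put $\psi(x)=(-1)^{\Tr(x)}$, with
the absolute trace of that subfield. We fix $\omega\in\Kb$ of order $3$. Let
\[
  W(a,b,c)=\sum_{x,y\in K}\psi\bigl(ax+by+cB_k(x,y)\bigr),\qquad
  \widehat f(a)=\sum_{x\in K}(-1)^{f(x)}\psi(ax).
\]
Splitting $T(a)$ according to $\Tr(x^t)$ gives
\begin{equation}\label{eq:reim}
  \widehat{g_j}=\re T+\im T,\qquad \widehat{h_j}=\re T-\im T.
\end{equation}

If $f$ is a quadratic function on $\F_2^N$ whose polar form has a radical of
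dimension $r$, then $\sum_v(-1)^{f(v)}$ is $0$ or $\pm2^{(N+r)/2}$. We need two
further standard facts.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item Let $V$ be an $\F_4$-space of dimension $n$, and let $f\colon V\to\F_2$ be a
  quadratic form with $f(\omega v)=f(v)$. Then the radical of its polar form is an
  $\F_4$-subspace, of dimension $r$ say, and $\sum_v(-1)^{f(v)}=(-2)^{n+r}$.
\item Let $\langle\,,\rangle$ be a symmetric bilinear form on $\F_2^n$ with radical
  of dimension $r$. Exactly $2^r$ vectors $z$ satisfy
  $\langle z,v\rangle=\langle v,v\rangle$ for all $v$, and each of them has
  $\langle z,z\rangle\equiv n+r\pmod2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The polar form is invariant under $\omega$ and takes the value $f(v)$ at
$(v,\omega v)$. So a vector with $f(v)=1$ spans a nondegenerate $\F_4$-line. This
line contributes a factor $-2$, and its orthogonal complement is an
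$\F_4$-subspace. Induction gives $(-2)^{n-r}4^r$.

(2) We may factor out the radical. If the form is alternating, then $z=0$ and the
rank is even. Otherwise there is an orthonormal basis, and $z$ is its sum.
\end{proof}

The next two results are used only in Section~\ref{sec:twist}. In particular, the
proof of Theorem~\ref{thm:main} is elementary.

\begin{result}[Fatou \cite{Fatou}]\label{res:fatou}
Let $\delta_1,\dots,\delta_h$ be distinct complex numbers and let
$c_1,\dots,c_h$ be nonzero complex numbers. If $\sum_lc_l\delta_l^r\in\Z$ for all
$r\ge1$, then every $\delta_l$ is an algebraic integer.
\end{result}

\begin{result}[{Grothendieck, Deligne; \cite{SGA}, \cite[Lemme 8.5]{Deligne}}]
\label{res:cohomology}
Let $M$ be a finite field of characteristic two and $f\in M[x_1,x_2]$. Let
$H^i(f)$ be the $\ell$-adic cohomology with compact support of the
Artin--Schreier sheaf of $f$ on the affine plane over $\overline M$, with its
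Frobenius operator.
\begin{enumerate}
\item The sum of $\psi(f)$ over the points with coordinates in the extension of
  degree $r$ equals $\sum_i(-1)^i\operatorname{tr}(\mathrm{Frob}^r\mid H^i(f))$.
\item The groups $H^i(f)$ are unchanged by adding a polynomial $f_0^2+f_0$ to $f$,
  by an invertible linear substitution, and by the substitution
  $x_2\mapsto x_2^2$. If $\pi$ is a finite morphism of the plane to itself, then
  $H^i(f)$ is a direct summand of $H^i(f\circ\pi)$.
\item If $f$ has odd degree and its leading form has no repeated factor, then
  $H^i(f)=0$ for $i\ne2$.
\end{enumerate}
\end{result}

\section{The dihedral quotient}\label{sec:quotient}

Let $q=2^k$. Let $G$ be the group of order $2(q+1)$ acting on $\Kb^2$ that is
generated by
\[
  \tau(u,w)=(w,u),\qquad \rho_\zeta(u,w)=(\zeta u,\zeta^{-1}w)\quad(\zeta^{q+1}=1).
\]
Put $\pi(u,w)=(uw,\ u^{q+1}+w^{q+1})$.

\begin{lemma}\label{lem:quotient}
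The morphism $\pi$ is finite and surjective, its fibres are the $G$-orbits, and
\[
  B_k(\pi(u,w))=u^{q^2}w+uw^{q^2}.
\]
\end{lemma}
\begin{proof}
Let $(x,y)=\pi(u,w)$. Then $u^{q+1}$ and $w^{q+1}$ are the two roots of
$X^2+yX+x^{q+1}$. Together with $uw=x$ this gives the first assertions. For the
identity, work with indeterminates and put $z=u^{q+1}/y$. Then
$z^2+z=x^{q+1}/y^2$, so
\[
  B_k(x,y)=\frac{y^{q+1}}{x^q}\sum_{i=0}^{k-1}(z^2+z)^{2^i}
  =\frac{y^{q+1}(z^q+z)}{x^q}
  =\frac{u^{q^2+q}w^{q+1}+u^{q+1}w^{q^2+q}}{u^qw^q}.\qedhere
\]
\end{proof}

Until the end of Section~\ref{sec:sums} we assume that $k$ is odd and prime to
$n$, and we fix $a,b\in K$ and $c\in K^\times$. The pull-back of $ax+by+cB_k$ is
\begin{equation}\label{eq:P}
  P(u,w)=a\,uw+b\,(u^{q+1}+w^{q+1})+c\,(u^{q^2}w+uw^{q^2}).
\end{equation}
Let $F$ denote the $Q$-th power map, on $\Kb$ and on $\Kb^2$. For $g\in G$ put
\[
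  V_g=\{v\in\Kb^2:Fv=gv\},\qquad S(g)=\sum_{v\in V_g}\psi(P(v)).
\]
By Galois descent $V_g$ is a two-dimensional $K$-space that spans $\Kb^2$. Since
$P$ is $G$-invariant, its values on $V_g$ lie in $K$.

\begin{proposition}[Averaging formula]\label{prop:average}
If $\zeta$ has order $q+1$, then
\[
  6\,W(a,b,c)=S(\tau^n)+2\,S(\tau^n\rho_\zeta)+3\,S(\tau^{n+1}).
\]
\end{proposition}
\begin{proof}
A point $v$ has $\pi(v)\in K^2$ exactly when it lies in some $V_g$. The number of
such $g$ is then the order of the stabiliser of $v$. Hence
$|G|\,W(a,b,c)=\sum_gS(g)$.

For $h\in G$ we have $hV_g=V_{g'}$ with $g'=(FhF^{-1})gh^{-1}$, and so
$S(g)=S(g')$. Let $g=\tau^\delta\rho_\xi$. The choice $h=\tau$ replaces $\xi$ by
$\xi^{-1}$, and $h=\rho_\lambda$ multiplies $\xi$ by
$\lambda^{(-1)^\delta Q-1}$.

Now $q+1=1-(-2)^k$. If $\delta\equiv n\pmod2$, the exponent of $\lambda$ is
$(-2)^n-1$, whose greatest common divisor with $q+1$ is $3$. In this case $S(g)$
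depends only on whether $\xi$ is a cube in $\langle\zeta\rangle$. If
$\delta\not\equiv n$, the exponent is $-(-2)^n-1$. It divides $(-2)^{2n}-1$ and is
prime to $3$, so it is prime to $q+1$. In this case $S(g)$ does not depend on
$\xi$. The three resulting classes of elements $g$ have densities $1/6$, $2/6$
and $3/6$.
\end{proof}

\section{A linearised equation and its quadratic function}\label{sec:linear}

For $z\in\Kb$ put
\[
  L(z)=az+bz^q+(bz)^{1/q}+cz^{q^2}+(cz)^{1/q^2},
\]
and let
\[
  E=\{z\in\Kb:L(z)=0\},\qquad Z=\{z\in\Kb:L(z)=\sqrt a\,\},\qquad
  r=\dim_{\F_2}(E\cap K).
\]
The polynomial $L^{q^2}$ is separable and $\F_q$-linear of degree $q^4$. So $E$
has dimension $4$ over $\F_q$, and $Z$ is a coset of $E$. Both are stable under
$F$.

On $K$ the form $\langle z,v\rangle=\Tr(vL(z))$ is symmetric, with
$\langle v,v\rangle=\Tr(av^2)=\Tr(\sqrt a\,v)$. By Lemma~\ref{lem:forms}(2),
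\begin{equation}\label{eq:char}
  |Z\cap K|=2^r,\qquad \Tr(az^2)\equiv n+r\pmod2\quad(z\in Z\cap K).
\end{equation}
Next put $e_0=az^2$, $e_1=bz^{q+1}$, $e_2=cz^{q^2+1}$ and
\[
  \eta=e_1+e_2+e_2^{1/q},\qquad
  \varepsilon(z)=e_0+\sum_{i=0}^{k-1}\eta^{1/2^i}.
\]
The map $\varepsilon$ is quadratic over $\F_2$ and commutes with $F$.

\begin{lemma}\label{lem:epsilon}
On $Z$ the function $\varepsilon$ takes values in $\F_2$ and has exactly
$q^2(q^2-1)/2$ zeros. Its polar form on $E$ is nondegenerate and $F$-invariant.
\end{lemma}
\begin{proof}
The first claim follows from
\begin{equation}\label{eq:idem}
  \varepsilon+\varepsilon^{1/2}=e_0+e_0^{1/2}+\eta+\eta^{1/q}
  =z\bigl(L(z)+\sqrt a\bigr).
\end{equation}
To count the zeros, treat $a,b,c$ as indeterminates and let
$A=\F_2[a,b,c^{\pm1}]$. Both $\Lambda=(L+\sqrt a)^{q^2}$ and $\varepsilon^{q^2}$
lie in $A[z]$, and $A[z]/(\Lambda)$ is a free $A$-module. By \eqref{eq:idem},
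multiplication by $\varepsilon^{q^2}$ is a projection on it. As $A$ is a domain,
this projection has the same rank under every specialisation. Every
specialisation of $\Lambda$ is separable, so the rank is the number of $z\in Z$
with $\varepsilon(z)=1$.

We may therefore take $(a,b,c)=(0,0,1)$. Then $Z=\F_{q^4}$ and
$\varepsilon(z)=\Tr_{\F_{q^2}/\F_2}(z^{q^2+1})$. The number of zeros is
$1+(q^2+1)(q^2/2-1)=q^2(q^2-1)/2$.

For general $a,b,c$ it follows that
$\sum_{z\in Z}(-1)^{\varepsilon(z)}=-|Z|^{1/2}$, so the polar form has trivial
radical. It is $F$-invariant because $\varepsilon|_Z$ is.
\end{proof}

Since $\gcd(k,n)=1$, the map $\lambda\mapsto\lambda^Q$ generates the Galois group
of $\F_q/\F_2$. The map $F^k$ is $\F_q$-linear on $E$. Let $p(X)$ be its
characteristic polynomial.

\begin{lemma}\label{lem:charpoly}
There are $\alpha,\beta\in\F_2$ with
$p(X)=X^4+\alpha X^3+\beta X^2+\alpha X+1$. The characteristic polynomial of $F$ on
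the $\F_2$-space $E$ is $p(X^k)$. In particular, $r=0$ if and only if $\beta=1$.
\end{lemma}
\begin{proof}
The semilinear map $F$ commutes with $F^k$, so $p\in\F_2[X]$. The space
$\F_q\otimes_{\F_2}E$ is a direct sum of $k$ subspaces of dimension $4$, which
$F$ permutes cyclically. On each of them $F^k$ has characteristic polynomial $p$.
This gives $p(X^k)$. As $F$ preserves a nondegenerate form, $p(X^k)$ is
self-reciprocal, and hence so is $p$. Finally $p(1)=\beta$.
\end{proof}

\begin{lemma}[Parity of the rational zeros]\label{lem:parity}
Let $N_0=|\{z\in Z\cap K:\varepsilon(z)=0\}|$. Then $N_0\equiv\alpha\pmod2$.
\end{lemma}
\begin{proof}
Choose $z_0\in Z\cap K$, which is possible by \eqref{eq:char}.

\emph{The case $\beta=0$.} Here $p=(X+1)^2(X^2+\alpha X+1)$. Choose $e$ so that
$F_1=F^{2^e}$ has odd order on $E$, and let $E_1$ be its fixed space. This is the
generalised $1$-eigenspace of $F$. As $k$ is odd, Lemma~\ref{lem:charpoly} shows
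that $E_1$ has dimension $4$ over $\F_2$ if $\alpha=0$, and dimension $2$ if
$\alpha=1$. It is nondegenerate, being the fixed space of an isometry of odd
order. So on $z_0+E_1$ the function $\varepsilon$ has $6$ or $10$ zeros if
$\alpha=0$, and $1$ or $3$ zeros if $\alpha=1$. The map $F$ permutes these zeros
with order a power of $2$, and it fixes $N_0$ of them.

\emph{The case $\beta=1$.} Now $Z\cap K=\{z_0\}$, so $N_0\in\{0,1\}$. We have
$p=(X^2+X+1)^2$ if $\alpha=0$, and $p=X^4+X^3+X^2+X+1$ if $\alpha=1$. Put $m=3$ and
$m=5$ respectively. Then $F^{2k}$ has order $m$ on $Z$ and fixes only $z_0$. By
Lemma~\ref{lem:epsilon},
\[
  N_0\equiv q^2(q^2-1)/2\pmod m.
\]
The right side is $0$ modulo $3$. It is $1$ modulo $5$, because $q^2\equiv-1$ for
odd $k$.
\end{proof}

\section{Evaluation of the three Gauss sums}\label{sec:sums}

\begin{lemma}\label{lem:twosums}
We have $S(\tau^n)=(-2)^{n+r}$ and
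$S(\tau^{n+1})=(-2)^n\bigl(2(-1)^rN_0-(-2)^r\bigr)$.
\end{lemma}
\begin{proof}
Let $\delta\in\{0,1\}$ and choose $\xi\in\Kb$ with $\xi^Q+\xi=\delta$. The points
of $V_{\tau^\delta}$ are the pairs $(u,u+z)$ with $u=\xi z+v$ and $z,v\in K$. We
have
\[
  P(u,u+z)=bz^{q+1}+a(u^2+uz)+b(u^qz+uz^q)+c(u^{q^2}z+uz^{q^2}),
\]
which is additive in $u$ apart from the first term. The part involving $v$ has
trace $\Tr(v(L(z)+\sqrt a))$. Summing over $v$ gives
\[
  S(\tau^\delta)=Q\sum_{z\in Z\cap K}
  \psi\bigl(e_1+e_0(\xi^2+\xi)+e_1(\xi^q+\xi)+e_2(\xi^{q^2}+\xi)\bigr).
\]
Put $\nu=\xi^2+\xi$ and $\mu=\xi^q+\xi=\sum_{i<k}\nu^{2^i}$. Both lie in $K$.
Moreover $\Tr\nu=\delta$ and $\xi^{q^2}+\xi=\mu+\mu^q$. The argument of $\psi$
therefore has trace
\[
  \Tr(e_1)+\Tr(e_0\nu+\eta\mu)=\Tr(e_1)+\Tr\bigl(\nu\,\varepsilon(z)\bigr)
  =\Tr(e_1)+\delta\,\varepsilon(z).
\]
Taking the trace in the definition of $\varepsilon$ gives
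$n\varepsilon(z)=\Tr(e_0)+\Tr(e_1)$, since $k$ is odd. With \eqref{eq:char} we
obtain
\[
  S(\tau^\delta)=(-1)^{n+r}Q\sum_{z\in Z\cap K}(-1)^{(n+\delta)\varepsilon(z)}.
\]
The last sum is $2^r$ if $\delta\equiv n$, and $2N_0-2^r$ otherwise.
\end{proof}

\begin{lemma}\label{lem:third}
Let $\zeta$ have order $q+1$. Then $S(\tau^n\rho_\zeta)=(-2)^{n+r'}$ for an integer
$r'\ge0$, and $r'=0$ if and only if $\alpha=\beta$.
\end{lemma}
\begin{proof}
Put $g=\tau^n\rho_\zeta$ and $V=V_g$. The element $\rho_\omega$ preserves $V$,
because $3$ divides $(-2)^n-1$. It makes $V$ an $\F_4$-space of dimension $n$.
Lemma~\ref{lem:forms}(1), applied to $\Tr P$, gives the formula, where $r'$ is the
$\F_4$-dimension of the radical.

\emph{The radical.} Let $(u,w),(u',w')\in V$. The expressions $uu'^q+ww'^q$ and
$uw'^{q^2}+wu'^{q^2}$ are invariant under $G$, so they lie in $K$. We may thus take
roots of the corresponding terms under the trace. The polar form becomes
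$\Tr(u'L_1+w'L_2)$, where
\[
  L_1=aw+bu^q+(bu)^{1/q}+cw^{q^2}+(cw)^{1/q^2}
\]
and $L_2$ is obtained by exchanging $u$ and $w$. Since $V$ is a $K$-space spanning
$\Kb^2$, the radical is $V\cap R$ with $R=\{L_1=L_2=0\}$.

Write $(u,w)=(\omega z+\omega^2z',\ \omega^2z+\omega z')$. As $\omega^q=\omega^2$, we
get
\[
  L_1=\omega^2L(z)+\omega L(z'),\qquad L_2=\omega L(z)+\omega^2L(z').
\]
So $\lambda\otimes z\mapsto(\lambda z,\lambda^qz)$ identifies
$\F_{q^2}\otimes_{\F_q}E$ with $R$.

\emph{Fixed vectors.} The radical is the set of fixed points of $\Psi=g^{-1}F$ on
$R$. In the new coordinates
\[
  \Psi(\lambda\otimes z)=\zeta^{-1}\lambda^{(2q)^n}\otimes Fz.
\]
This map is semilinear for a generator of the Galois group of $\F_q/\F_2$. By
Galois descent it fixes a nonzero vector exactly when $\Psi^k$ does. The
automorphism $\lambda\mapsto\lambda^{(2q)^n}$ of $\F_{q^2}$ has order dividing $k$,
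since $k+1$ is even. Therefore $\Psi^k=\zeta^{-e}\otimes F^k$, with
\[
  e\equiv\sum_{i=0}^{k-1}(-2)^{ni}\equiv\sum_{i=0}^{k-1}(-2)^i=\frac{q+1}3
  \pmod{q+1}.
\]
Thus $\zeta^e$ has order $3$, and $r'>0$ exactly when $p(\omega)=0$. Finally
$p(\omega)=\omega^2(1+\alpha+\beta)$.
\end{proof}

\begin{theorem}[Exact valuation]\label{thm:odd}
If $k$ is odd, $\gcd(k,n)=1$ and $c\ne0$, then $W(a,b,c)/Q$ is an odd integer.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:average} and Lemmas~\ref{lem:twosums} and~\ref{lem:third}
give
\begin{equation}\label{eq:W}
  W(a,b,c)=(-2)^n\left(\frac{(-2)^{r'}-(-2)^r}{3}+(-1)^rN_0\right).
\end{equation}
The fraction is an integer. Modulo $2$ we have $(-2)^{r'}\equiv1+\alpha+\beta$,
$(-2)^r\equiv\beta$ and $N_0\equiv\alpha$, by Lemmas~\ref{lem:third},
\ref{lem:charpoly} and~\ref{lem:parity}. So the bracket is odd.
\end{proof}

\section{From two variables to one}\label{sec:twist}

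\begin{proposition}\label{prop:even}
Let $n=2m$ and $j\ge1$. For every $a\in K$ the number $\widehat{h_j}(a)/2^m$ is an
integer. It is odd if $\gcd(2j+1,n)=1$.
\end{proposition}
\begin{proof}
Let $M=\F_{2^m}$ and $\bar x=x^{2^m}$. In this proof we put
\[
  J=j+m,\qquad \theta=2^J,\qquad k=2J+1=2j+1+n,\qquad q=2^k=2\theta^2.
\]

\emph{A symmetric polynomial.} Let $U=X^{q+1}Y^{-2\theta}$,
$U'=Y^{q+1}X^{-2\theta}$ and
\[
  H(X,Y)=UU'+\sum_{s=1}^{J}\bigl(U^{2^s}U'+UU'^{\,2^s}\bigr).
\]
All exponents of $X$ and $Y$ in $H$ are positive, and $H$ is symmetric. At a point
$(x,\bar x)$ with $x\in K^\times$ we have $U=u$ and $U'=\bar u$, where $u=x^t$. Hence
\[
  \Tr_{M/\F_2}H(x,\bar x)=\Tr_{M/\F_2}(u\bar u)
   +\sum_{s=1}^{J}\Tr\bigl(u^{1+2^{|s-m|}}\bigr).
\]
The first term and the terms with $s<m$ add up to $\sigma(u)$. The term $s=m$ is
$\Tr(u)$. So the right side is $h_j(x)$.

Choose a basis $1,\kappa$ of $K$ over $M$, and substitute $X=x_1+\kappa x_2$ and
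$Y=x_1+\bar\kappa x_2$. Then $f=H+aX+\bar aY$ lies in $M[x_1,x_2]$, and
$\widehat{h_j}(a)$ is the sum of $\psi(f)$ over $M^2$.

\emph{Comparison with $B_k$.} From the definitions,
\[
  B_k(X,Y^\theta)=\sum_{i=0}^{2J}U^{2^i}U'^{\,\theta}.
\]
The term $i=J+s$ is $(U^{2^s}U')^\theta$, and the term $i=J-s$ is
$(UU'^{\,2^s})^{2^{J-s}}$. Put $f_1=B_k+ax+\bar a^{\theta}y$. Over $K$, the
polynomials $f$ and $f_1(X,Y^\theta)$ then differ by some $f_0^2+f_0$.

\emph{Eigenvalues.} By Result~\ref{res:cohomology}(2) and
Lemma~\ref{lem:quotient}, over $K$ the group $H^i(f)\cong H^i(f_1)$ is a direct
summand of $H^i(P)$. Here $P$ is the polynomial \eqref{eq:P} with
$b=\bar a^\theta$ and $c=1$. Its leading form $uw(u^{q^2-1}+w^{q^2-1})$ has odd
degree and no repeated factor, so only $H^2$ occurs.

The sum of $\psi(P)$ over $K_r^2$ is a quadratic Gauss sum in dimension $2nr$, and
so it is divisible by $Q^r$. By Result~\ref{res:fatou}, each eigenvalue on
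$H^2(P)$ is $Q$ times an algebraic integer. Passing from $M$ to $K$ squares the
eigenvalues. So those on $H^2(f)$ over $M$ are $2^m\lambda_l$, with algebraic
integers $\lambda_l$. Result~\ref{res:cohomology}(1) gives
\[
  \widehat{h_j}(a)/2^m=\sum_l\lambda_l,\qquad
  W(a,\bar a^\theta,1)/Q=\sum_l\lambda_l^2 .
\]
Both numbers are rational, hence integers. They have the same parity, because
$(\sum\lambda_l)^2-\sum\lambda_l^2$ is twice an algebraic integer. If
$\gcd(2j+1,n)=1$, then $\gcd(k,n)=1$, and the second number is odd by
Theorem~\ref{thm:odd}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\ge1$ and $\gcd(2j+1,n)=1$. Then $|T(a)|^2\ge Q$ for every $a\in K$.
\end{proposition}
\begin{proof}
Let $T_r$ be the sum $T(a)$ formed over $K_r$. The trace of a Witt vector $(u,v)$
of length two is $(\Tr u,\ \Tr v+\sigma(u))$. So $T_r$ is the character sum of the
Witt vector
\[
  \Bigl(x^t,\ ax+\sum_{s=1}^jx^{(1+2^s)t}\Bigr).
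\]
This character of the affine line is geometrically nontrivial, since its square is
$\psi(x^t)$ with $t$ odd. Its $L$-function is therefore a polynomial
\cite{SGA}. In other words, there are complex numbers $\gamma_l$ with
$T_r=-\sum_l\gamma_l^r$ for all $r$.

Put $\delta_l=\gamma_l^2/Q$. By \eqref{eq:reim} and Proposition~\ref{prop:even}
over $K_{2r}$,
\[
  (1+\ii)\sum_l\delta_l^r+(1-\ii)\sum_l\overline{\delta_l}^{\,r}
  =-2\,\frac{\re T_{2r}-\im T_{2r}}{Q^r}\in\Z\qquad(r\ge1).
\]
When equal terms are collected, every coefficient has positive real part. By
Result~\ref{res:fatou} the $\delta_l$ are algebraic integers, and so are the
$\gamma_l/\sqrt Q$.

It follows that $T_1^2/Q$ and $T_2/Q$ lie in $\Z[\ii]$ and are congruent modulo
$2$. Since $\gcd(2j+1,2n)=1$, Proposition~\ref{prop:even} over $K_2$ shows that
$(\re T_2-\im T_2)/Q$ is odd. Hence $T_1^2/Q$ is a nonzero Gaussian integer.
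\end{proof}

\section{Assembling the proof}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c\ne0$. Theorem~\ref{thm:odd} gives $W(a,b,c)^2\ge Q^2$ for each of the $Q^2$
pairs $(a,b)$. By Parseval's identity these squares add up to $Q^4$. So each of
them is $Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Parseval's identity gives $\sum_a|T(a)|^2=Q^2$. With
Proposition~\ref{prop:lower} this forces $|T(a)|^2=Q$ for all $a$. So the Gaussian
integer $T(a)$ is a unit times $(1+\ii)^n$. For even $n$ it lies in
$2^{n/2}\{\pm1,\pm\ii\}$, and for odd $n$ it equals $2^{(n-1)/2}(\pm1\pm\ii)$. The
claims about $g_j$ and $h_j$ follow from \eqref{eq:reim}.
\end{proof}

\section{The exponents of Welch and Glynn}\label{sec:special}

In this section $n\ge3$ is odd, and exponents are read modulo $Q-1$.

\begin{corollary}[Welch's conjecture; \cite{CCD,HX}]
Let $n=2e+1$ and $d=2^e+3$. Then $x^d$ is almost bent: for every $b\ne0$ the Walsh
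transform of $\Tr(bx^d)$ takes values in $\{0,\pm2^{e+1}\}$.
\end{corollary}
\begin{proof}
Take $j=e+1$, so that $2j+1=n+2$ is prime to $n$. Put $\theta=2^j$. Since
$\sigma(u)=\sum_{s=1}^e\Tr(u^{1+2^s})$, we have $\fq_j(u)=\Tr(u^{1+\theta})$. From
$\theta^2\equiv2$ we get $t\equiv5-2\theta$ and
$(1+\theta)t\equiv1+3\theta\equiv\theta d$. So $g_j(x)=\Tr(x^d)$, and
Theorem~\ref{thm:one} settles the case $b=1$. Finally
$(1+3\theta)(1-3\theta)\equiv-17$ and $17\nmid Q-1$. Hence $x^d$ is a permutation,
and the other values of $b$ follow by rescaling $x$.
\end{proof}

A permutation $z^d$ defines a hyperoval exactly when $z^d+z$ is two-to-one
\cite{Maschietti}.

\begin{corollary}[Glynn's first hyperovals; \cite{Glynn}]
Let $\gamma=2^e$ with $4e\equiv1\pmod n$. Then $z^{\gamma+\gamma^2}+z$ is
two-to-one on $K$.
\end{corollary}
\begin{proof}
Take $j\ge1$ with $j\equiv-e\pmod n$. Then $2j+1\equiv2e\pmod n$ is prime to $n$.
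Also $t\equiv1+\gamma^2-\gamma^3$, so that $1+(1+\gamma)t\equiv\gamma(1+\gamma)$.

Let $\phi(v)=v^2$ and $C=\phi^e+\phi^{-e}$. The map $C$ is self-adjoint for the
trace form, and its image is $\ker\Tr$. Put
$\Gamma(u)=\sum_w\psi(w^{1+\gamma}+uw)$. Translating $w$ by $1$ and by $v$ shows that
\[
  \Gamma(u)=0\quad\text{if }\Tr u=0,\qquad
  \Gamma(1+Cv)=\Gamma(1)\,\psi(v^{1+\gamma}+v).
\]
By Parseval's identity $\Gamma(1)=\pm2^{(n+1)/2}$.

On $\ker\Tr$ the polar form of $\fq_j$ is given by the operator
$\sum_{|s|\le j}\phi^s$, and
\[
  C^2\sum_{|s|\le j}\phi^s=\phi^{-2e}(\phi^{j+1}+\phi^{-j})=C.
\]
So $\fq_j(1+Cv)+\Tr(v^{1+\gamma}+v)$ is an affine function of $v$. It is invariant
under $v\mapsto v^2$ and $v\mapsto v+1$, so it is constant. Thus
$\Gamma(u)=\pm2^{(n+1)/2}(-1)^{\fq_j(u)}$ whenever $\Tr u=1$, with a fixed sign. By
Theorem~\ref{thm:one},
\[
  \sum_{x\ne0}\Gamma(x^t)\psi(ax)=\pm2^{(n+1)/2}\im T(a)=\pm Q.
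\]
The substitution $w=x^{1/(1+\gamma)}z^\gamma$ turns the left side into
\[
  \sum_{z\in K}\sum_{x\ne0}\psi\bigl(x(z^{\gamma+\gamma^2}+z+a)\bigr)
  =Q\,\bigl|\{z:z^{\gamma+\gamma^2}+z=a\}\bigr|-Q.
\]
Every fibre therefore has $0$ or $2$ elements.
\end{proof}

\section{Inequivalence}\label{sec:inequivalence}

Let $f$ be a Boolean function of degree $d\ge3$. Then
$\Omega_f=D_{a_1}\cdots D_{a_d}f$ is an alternating $d$-linear form in
$a_1,\dots,a_d$. Let $\cB(f)$ be the span of the bilinear forms
$\Omega_f(\,\cdot\,,\cdot\,,a_3,\dots,a_d)$. Up to a linear change of variables this
space is an invariant of the equivalence class of $f$. If $D_aD_bf=0$, all its
members vanish at $(a,b)$.

We compute after extending scalars to $K$. The maps $x_l=x^{2^l}$, with
$l\in\Z/n\Z$, form a basis of the linear forms on $K$. On $K^2$ we also use
$y_l=y^{2^l}$. A product of $d$ linear forms contributes their wedge product to
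$\Omega_f$. For a wedge monomial $\mu$ of degree $d-2$, let $\beta_\mu(a,b)$ be the
coefficient of $\mu$ in $\Omega_f(a,b,\,\cdots)$. The forms $\beta_\mu$ span
$K\otimes\cB(f)$.

\begin{lemma}\label{lem:kasami}
Suppose that $f=\Tr(\lambda x^{d_l})$ on $\F_{2^N}$ has degree $k+1\ge3$, and that
$\gcd(l,N)=1$. Then $\dim\cB(f)\le(2k-1)N$, and the radical of each nonzero member
of $\cB(f)$ has dimension at most $4k-2$.
\end{lemma}
\begin{proof}
The exponents $d_l$ and $d_{N-l}$ lie in the same cyclotomic coset, so we may assume
$l<N/2$. Then $d_l$ has binary weight $l+1$, whence $l=k$. Since $d_k<2^{2k}$, every
member of $\cB(f)$ has the form $\Tr\sum_{s=1}^{2k-1}c_s(ab^{2^s}+a^{2^s}b)$. Its
radical is the zero set of an additive polynomial of degree at most $2^{4k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
(1) Let $f=\Tr(cB_k)$. The $i$-th term of $B_k$ is the product of $k+1$ linear forms
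\[
  x_i\,(x_k\cdots x_{k+i-1})\;y_0\,(y_{i+1}\cdots y_{k-1}).
\]
The form $\Omega_f$ is a combination, with nonzero coefficients, of all cyclic
shifts of the corresponding wedge products. Within one product, an $x$-index minus a
$y$-index lies between $-(k-1)$ and $2k-2$. These values are distinct modulo $n$. The
largest occurs only for the pair $x_{2k-2},y_0$ in the term $i=k-1$, and the smallest
only for the pair $x_0,y_{k-1}$ in the term $i=0$. Hence
\[
  \beta_{y_0x_{k+1}\cdots x_{2k-2}}=c\,x_{k-1}\wedge x_k,\qquad
  \beta_{x_0y_2\cdots y_{k-1}}=c\,y_0\wedge y_1 .
\]
In particular $f$ has degree $k+1$.

If $D_aD_bf=0$, then the $x$-coordinates of $a$ and $b$ are dependent over $\F_2$,
and so are their $y$-coordinates. The linearity index is therefore at most $2$, and
$f\notin\MM$. Moreover $\cB(f)$ contains the nonzero form $\sum_lx_l\wedge x_{l+1}$.
Its radical contains $0\times K$, which has dimension $n>4k-2$. Now apply
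Lemma~\ref{lem:kasami}.

(2) We have $x^t=x_0\,x_{j+1}\cdots x_{2j}$. The form $\fq_j(u)$ is the sum of the
products $u^{2^l}u^{2^{l'}}$ over all pairs $\{l,l'\}$ of cyclic distance greater than
$j$. So $g_j$ has degree at most $2j+2=k+1$, and $\Omega_{g_j}$ is the sum of
$A_l\wedge A_{l'}$ over the same pairs, where
\[
  A_l=x_l\wedge x_{l+j+1}\wedge\dots\wedge x_{l+2j}.
\]
Let $A_l'$ be $A_l$ without the factor $x_{l+j+1}$. Suppose that $l$ and $l'$ have
cyclic distance greater than $4j$. Then no $A_e$ shares a factor with both $A_l'$ and
$A_{l'}'$. For $j\ge2$ only $A_l$ contains $A_l'$, and for $j=1$ exactly $A_l$ and
$A_{l-2}$ do. Therefore
\begin{equation}\label{eq:far}
  \beta_{A_l'A_{l'}'}=z_l\wedge z_{l'},\qquad
  z_l=\begin{cases}x_{l+j+1},&j\ge2,\\ x_{l+2}+x_{l-2},&j=1.\end{cases}
\end{equation}
So the degree is exactly $k+1$.

Suppose that $D_aD_bg_j=0$. Apply \eqref{eq:far} with $l=0$ and $l'=4j+1,\,4j+2$. It
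shows that $z_0(a)$ and $z_0(b)$ are dependent over $\F_2$. For $j\ge2$ the elements
$a,b$ are then dependent. For $j=1$ we may change the basis of $\langle a,b\rangle$
so that $z_0(a)=0$. Then $a$ lies in the radical of $A=\sum_lA_l$. Write
\[
  \Omega_{g_1}=\sum_{l<l'}A_l\wedge A_{l'}
   +\sum_lx_l\wedge x_{l+1}\wedge x_{l+2}\wedge x_{l+3}.
\]
Inserting $a$ in the first sum gives $A(a,\cdot\,)\wedge A=0$. The coefficient of
$x_0\wedge x_3$ in $\Omega_{g_1}(a,b,\cdot\,,\cdot\,)$ is thus $a^2b^4+a^4b^2$, and again
$a,b$ are dependent. So the linearity index is $1$, and $g_j\notin\MM$.

For $j\ge2$, \eqref{eq:far} gives $n(n-8j-1)/2$ independent forms. For $j=1$ the forms
$z_0,\dots,z_{n-5}$ are independent, and \eqref{eq:far} gives at least $\binom{n-8}2$.
As $n\ge9k$, in both cases $\dim\cB(g_j)>(2k-1)n$. Lemma~\ref{lem:kasami} completes
the proof.
\end{proof}

\begin{remark}[Scope]
Formula \eqref{eq:W} gives each Walsh coefficient of $B_k$ with its sign, so it also
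determines the dual bent functions. Theorem~\ref{thm:new} compares the new functions
only with $\MM$ and the Kasami family, and only when $n$ is large compared with $k$.
We have not decided whether they can be equivalent to partial spread or Niho bent
functions in that range. No new APN function is claimed.
\end{remark}

\section*{Declaration}
This paper was written by an AI system. The proofs use no computer calculation and
have not been machine-checked.

\begin{thebibliography}{99}

\bibitem{AKNOT} L.~Alp\"oge, N.~M.~Katz, G.~Navarro, E.~A.~O'Brien and P.~H.~Tiep,
\emph{Local systems and Suzuki groups}, arXiv:2305.03168.

\bibitem{CCD} A.~Canteaut, P.~Charpin and H.~Dobbertin, \emph{Binary $m$-sequences
with three-valued crosscorrelation: a proof of Welch's conjecture}, IEEE Trans.
Inform. Theory \textbf{46} (2000), 4--8.

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil.~I}, Publ. Math. IH\'ES
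\textbf{43} (1974), 273--307.

\bibitem{SGA} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes
in Math. 569, Springer, 1977.

\bibitem{DD} J.~F.~Dillon and H.~Dobbertin, \emph{New cyclic difference sets with
Singer parameters}, Finite Fields Appl. \textbf{10} (2004), 342--389.

\bibitem{Fatou} P.~Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor},
Acta Math. \textbf{30} (1906), 335--400.

\bibitem{Glynn} D.~G.~Glynn, \emph{Two new sequences of ovals in finite Desarguesian
planes of even order}, in: Combinatorial Mathematics X, Lecture Notes in Math. 1036,
Springer, 1983, 217--229.

\bibitem{HX} H.~D.~L.~Hollmann and Q.~Xiang, \emph{A proof of the Welch and Niho
conjectures on cross-correlations of binary $m$-sequences}, Finite Fields Appl.
\textbf{7} (2001), 253--286.

\bibitem{Katz} N.~M.~Katz, \emph{Exponential sums, Ree groups and Suzuki groups:
conjectures}, Exp. Math. \textbf{28} (2019), 49--56.

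\bibitem{LL} P.~Langevin and G.~Leander, \emph{Monomial bent functions and
Stickelberger's theorem}, Finite Fields Appl. \textbf{14} (2008), 727--742.

\bibitem{Maschietti} A.~Maschietti, \emph{Difference sets and hyperovals}, Des. Codes
Cryptogr. \textbf{14} (1998), 89--98.

\bibitem{NMV} G.~P.~Nagy, D.~S.~McNeil and A.~Vajda, \emph{Carlet's cyclic-additive
conjecture for the Kasami monomials}, arXiv:2610.07905.

\bibitem{Nyberg} K.~Nyberg, \emph{Perfect nonlinear S-boxes}, in: EUROCRYPT~'91,
Lecture Notes in Comput. Sci. 547, Springer, 1991, 378--386.

\bibitem{Survey} E.~Pasalic, A.~Polujan, F.~Zhang and S.~Kudin, \emph{Bent functions
and the completed Maiorana--McFarland class}, arXiv:2608.21461.

\end{thebibliography}

\end{document}
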